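# Derived motivic measures from resolved flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nanavaty's theorem that the Gillet–Soulé measure and the compactly supported $\mathbb A^1$-Euler characteristic lift to maps of spectra through the $K$-theory of simplicial smooth projective varieties. We compactify and resolve a whole flag of subvarieties at once. A product construction shows that the category of such choices is contractible, and Quillen's Theorem A then gives the map.

## 1. Introduction

Let $k$ be a field admitting resolution of singularities and let $R$ be a commutative ring. Write $K(\mathcal V)$ for Zakharevich's $K$-theory spectrum of $k$-varieties [Za]. Write $s\mathbb V_*^{\rm perf}$ for Nanavaty's Waldhausen category of perfect pointed simplicial smooth projective varieties, recalled in §2. We prove Theorems 1.1 and 1.2 of [Na].

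**Theorem A.** *There is a homotopy commutative diagram of spectra*

$$
\begin{array}{ccccccccc}
&&&&K(\mathrm{sShv}^{\rm perf}_{\rm cdh}(\mathrm{Sch}_k)_*)&\to&K(\mathrm{SH}^{\rm perf}(k))&\to&\mathrm{End}(1_{\mathrm{SH}(k)})\\
&&&\nearrow&\downarrow\\
K(\mathcal V)&\xrightarrow{\ \mu\ }&K(s\mathbb V_*^{\rm perf})&\to&K(\mathrm C^{\rm gm}(k,R))\\
&&&\searrow&\downarrow\\
&&&&K(\mathrm{Ch}^{\rm perf}(\mathrm{Chow}^{\rm eff}(R))).
\end{array}
$$

*On $\pi_0$, the map $\mu$ sends a variety to its Gillet–Soulé premotive. The composite to the bottom term induces the Gillet–Soulé measure. The composite to $\mathrm{End}(1_{\mathrm{SH}(k)})$ induces the compactly supported $\mathbb A^1$-Euler characteristic $K_0(\mathcal V)\to\mathrm{GW}(k)$.*

**Theorem B.** *Let $\mathcal L$ be the $\infty$-categorical localization of $s\mathbb V_*^{\rm perf}$ at its weak equivalences. The premotive extends to $\infty$-functors $\mathcal V^{\rm closed}\to\mathcal L$ and $(\mathcal V^{\rm open})^{\rm op}\to\mathcal L$, defined on closed and open immersions respectively, which agree on isomorphisms.*

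### Previous results

Gillet and Soulé [GS] constructed the weight complex in the homotopy category. The question of lifting their measure to spectra was raised in [CWZ]. Röndigs [Rö] constructed a measure valued in $K_0$ of motivic spaces, and a spectrum-level trace based on [HSS].

Several derived measures are known. Braunling, Groechenig and Nanavaty [BGN] use Voevodsky's motives with compact support. Lieber [Li] uses six-functor formalisms. Campbell, Kuijper, Merling and Zakharevich [CKMZ] use squares $K$-theory and compactly supported cohomology theories.

To my knowledge, only [Na] treats the map $\mu$, which is the main difficulty in Theorem A. The argument there (§§4–6) puts a Waldhausen structure on weakly constant pro-objects and proves that it has the same $K$-theory. It then organizes the premotives of a variety into a pro-object, and proves covariant functoriality, contravariant functoriality, base change and localization.

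### What is new

We replace that argument by a zigzag of simplicial categories
$$
S_\bullet\mathcal V\xleftarrow{\ \simeq\ }\mathcal R_\bullet\longrightarrow wS_\bullet(s\mathbb V_*^{\rm perf}).
$$
The proof is §3. It uses Nagata compactification, resolution of singularities and Quillen's Theorem A. It needs no pro-objects, approximation theorem, sheaves or motives. There is no functoriality or base change to verify, and Theorem B follows formally from the zigzag. We use the weak equivalences of [Na] without enlarging them.

In §4 we obtain the rest of the diagram from standard facts of motivic homotopy theory, all stated there. No result of [Na] is used.

Some ingredients are borrowed. Flags with a nonempty initial term come from Thomason's variant of the $S_\bullet$-construction [Wa, §1.3], which [CKMZ] applies to complete varieties. Lemma 1 is a diagram version of the usual skeletal construction of hypercovers, as in [GS]. Testing contractibility on finite posets is a device from [Wa, §1.6].

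## 2. Definitions

### Varieties

A *variety* is a reduced separated $k$-scheme of finite type. Closed subsets and finite limits carry their reduced structures, which does not affect field-valued points. To allow nonreduced schemes, as [Na] does, precompose our constructions with $X\mapsto X_{\rm red}$. Let $\mathbb V$ be the category of smooth projective varieties, possibly empty or disconnected.

A *proper pair* $(P,Q)$ is a proper variety with a closed subvariety. A *modification* $(P,Q)\to(P',Q')$ is a morphism $f:P\to P'$ such that $f^{-1}(Q')=Q$ and $P\setminus Q\to P'\setminus Q'$ is an isomorphism. In other words, it is an abstract blow-up square.

Resolution of singularities has its usual meaning in the theory of motives (cf. [V3, §4]):

1. every integral variety receives a proper birational morphism from a smooth variety;
2. every proper birational morphism onto a smooth variety is dominated by a sequence of blow-ups with smooth centres.

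Such a field is perfect. Applying condition 1, Chow's lemma and condition 2 in turn to each irreducible component gives the following statement, which is all that §3 needs.

> **(Res)** Every proper variety $P$ admits a modification $(T,E)\to(P,Z)$ with $T\in\mathbb V$ and with $E\subset T$ and $Z\subset P$ nowhere dense.

A map of proper varieties is an *envelope* if it is surjective on $\kappa$-points for every field $\kappa\supset k$. Every proper variety $P$ has an envelope with source in $\mathbb V$: by induction on dimension, take the disjoint union of $T$ and such an envelope of $Z$.

A map of simplicial proper varieties is a *hyperenvelope* if it is a trivial Kan fibration on $\kappa$-points for every $\kappa$. Hyperenvelopes are closed under composition, products and base change. We regard varieties as constant simplicial objects.

### The Waldhausen category

These are the definitions of [Na, §3]. A map $B\to A$ of simplicial objects of $\mathbb V$ is a *cofibration* if in each degree it is the inclusion of a union of connected components. Pushouts along cofibrations exist and are computed degreewise. Put
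$$
*=\operatorname{Spec}k,\qquad A_+=A\sqcup *,\qquad A/B=A\sqcup_B *.
$$
Any map $f:B\to A$ factors through its simplicial mapping cylinder as a cofibration followed by a simplicial homotopy equivalence. Its *cone* is $C(f)=\mathrm{Cyl}(f)/B$.

Let $s\mathbb V_*$ be the category of pointed simplicial objects whose base point is a cofibration. Its *weak equivalences* form the smallest subcategory that satisfies two-out-of-three and Waldhausen's gluing axiom and contains the following maps.

- **(W1)** Pointed maps that are simplicial homotopy equivalences after forgetting base points.
- **(W2)** The maps $f_+$, for $f$ a hyperenvelope in $s\mathbb V$.
- **(W3)** The maps $C(B\to A)\to C(B'\to A')$ induced by a square in $s\mathbb V$ that maps, by four hyperenvelopes, to the square of a modification $(P,Q)\to(P',Q')$.

The list in [Na] also includes the maps induced on cones by (W1) and (W2). These are already supplied by gluing.

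If $f:B\to A$ is a cofibration, gluing applied to the map $\mathrm{Cyl}(f)_+\to A_+$ under $B_+$ shows that
$$
C(f)\longrightarrow A/B\quad\text{is a weak equivalence.}\tag{1}
$$

The *perfect* objects form the smallest class that contains $T_+$ for $T\in\mathbb V$, is closed under isomorphism in the homotopy category, and satisfies two-out-of-three for $B,A,C(f)$ whenever $f:B\to A$ is a pointed map. By (1), it also satisfies two-out-of-three for $B,A,A/B$ when $f$ is a pointed cofibration. Since $(A\sqcup_BD)/D=A/B$, the perfect objects form a Waldhausen subcategory $s\mathbb V_*^{\rm perf}$.

A *premotive* of $X$ is a cone $C(B\to A)$, where $B\to A$ is a map in $s\mathbb V$ lying, by two hyperenvelopes, over a proper pair $Q\subset P$ with $P\setminus Q=X$.

### The spectrum of varieties

A flag $\emptyset=X_0\subset\dots\subset X_n$ of closed subvarieties determines varieties $X_{ij}=X_j\setminus X_i$. For $i\le j\le l$, they come with closed immersions $X_{ij}\to X_{il}$ and open immersions $X_{jl}\to X_{il}$. Let $S_n\mathcal V$ be the groupoid of diagrams isomorphic to one of these. It is equivalent to the groupoid of flags, and reindexing makes $S_\bullet\mathcal V$ a simplicial groupoid.

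We use Campbell's model $K(\mathcal V)=\Omega|S_\bullet\mathcal V|$ [Ca], which agrees with Zakharevich's by [CZ, Theorem 9.1]. We deloop it using disjoint union, as in [CKMZ, §2], and we deloop Waldhausen $K$-theory using wedge sum. These deloopings agree with those given by iterating $S_\bullet$. Indeed, sum makes the iterated construction a commutative monoid in spectra, and a spectrum has a unique such structure.

## 3. The map $\mu$

**Lemma 1.** *Let $I$ be a finite poset and $Y$ an $I$-diagram of simplicial proper varieties. There is an $I$-diagram $A$ in $s\mathbb V$ whose transition maps are cofibrations, together with a natural map $A\to Y$ that is a hyperenvelope at every $p\in I$.*

*Proof.* We construct diagrams $\emptyset=A^{-1}\to A^0\to A^1\to\cdots$ over $Y$. Given $A^{m-1}$, let $L_{p,m}$ be the variety whose $T$-points are the commutative squares
$$
\begin{array}{ccc}
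T\times\partial\Delta^m&\to&A^{m-1}(p)\\
\downarrow&&\downarrow\\
T\times\Delta^m&\to&Y(p).
\end{array}
$$
It is a finite limit of terms of $A^{m-1}(p)$ and $Y(p)$, so it is proper. Choose an envelope $T_{p,m}\to L_{p,m}$ with $T_{p,m}\in\mathbb V$. This envelope classifies a square as above.

Form $A^m(q)$ from $A^{m-1}(q)$ by attaching, for every $p\le q$, the cell $T_{p,m}\times\Delta^m$ along
$$
T_{p,m}\times\partial\Delta^m\to A^{m-1}(p)\to A^{m-1}(q).
$$
This is functorial in $q$, lies over $Y(q)$, and changes nothing in degrees below $m$. The union $A$ of the $A^m$ has terms
$$
A(q)_d=\coprod_{p\le q}\ \coprod_{m\le d}\ \coprod_{[d]\twoheadrightarrow[m]}T_{p,m}.
$$
These are smooth and projective, and the transition maps are cofibrations.

A lifting problem for $A(p)(\kappa)\to Y(p)(\kappa)$ against $\partial\Delta^m\subset\Delta^m$ is a $\kappa$-point of $L_{p,m}$. It lifts to $T_{p,m}$, and the attached cell solves the problem. ∎

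**Definition.** A *resolved flag* of length $n$ is a commutative ladder
$$
\begin{array}{ccccccc}
A_0&\to&A_1&\to&\cdots&\to&A_n\\
\downarrow&&\downarrow&&&&\downarrow\\
P_0&\to&P_1&\to&\cdots&\to&P_n
\end{array}
$$
with cofibrations of $s\mathbb V$ in the top row, closed immersions of proper varieties in the bottom row, and hyperenvelopes as vertical maps. We do not require $P_0$ to be empty. It plays the role of the boundary at infinity.

A morphism of resolved flags is a map of ladders for which each $(P_j,P_i)\to(P'_j,P'_i)$, $i\le j$, is a modification. Call this category $\mathcal R_n$. Deleting and repeating columns makes $\mathcal R_\bullet$ a simplicial category.

**Lemma 2.** *A morphism of resolved flags induces weak equivalences $A_j/A_i\to A'_j/A'_i$. Moreover, each $A_j/A_i$ is perfect.*

*Proof.* The first statement is (W3) together with (1).

For the second, it suffices to show that $A_+$ is perfect whenever $A\in s\mathbb V$ is a hyperenvelope of a proper variety $P$. We use induction on $\dim P$, the empty case being trivial.

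Choose $(T,E)\to(P,Z)$ as in (Res) and apply Lemma 1 to this square. By the first statement, we get a weak equivalence
$$
A_T/A_E\longrightarrow A_P/A_Z.
$$
The objects $(A_E)_+$ and $(A_Z)_+$ are perfect by induction, and $(A_T)_+$ is perfect by (W2). Hence $(A_P)_+$ is perfect.

Finally, Lemma 1 gives a hyperenvelope $B\to A\times_PA_P$ with $B\in s\mathbb V$. Both maps $A_+\leftarrow B_+\to(A_P)_+$ are weak equivalences by (W2), so $A_+$ is perfect. ∎

We therefore have simplicial functors
$$
S_\bullet\mathcal V\xleftarrow{\ \delta\ }\mathcal R_\bullet\xrightarrow{\ \rho\ }wS_\bullet(s\mathbb V_*^{\rm perf}),
\qquad
\delta_{ij}=P_j\setminus P_i,\qquad \rho_{ij}=A_j/A_i.\tag{2}
$$

**Proposition 3.** *Each functor $\delta:\mathcal R_n\to S_n\mathcal V$ is a homotopy equivalence.*

*Proof.* Fix a flag $X=(\emptyset=X_0\subset\dots\subset X_n)$. By Quillen's Theorem A [Qu], it suffices to show that the comma category $\mathcal F=\delta/X$ is contractible.

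An object of $\mathcal F$ is a resolved flag with compatible identifications $P_i\setminus P_0=X_i$. A morphism is a map of ladders restricting to the identity of $X_n$. Such a map sends $P_0$ into $P'_0$, so the modification conditions hold automatically.

*The category $\mathcal F$ is nonempty.* By Nagata's theorem, $X_n$ is open in a proper variety $\overline X$. Put
$$
Q_i=(\overline X\setminus X_n)\cup X_i.
$$
This is closed in $\overline X$, since its complement is $X_n\setminus X_i$. Lemma 1 with $I=[n]$ gives an object $b=(B\to Q)$ of $\mathcal F$.

*Every functor $D:I\to\mathcal F$ from a finite poset is homotopic to the constant functor at $b$.* Write $D(p)=(A(p)\to P(p))$, and set
$$
W(p)_i=\Delta(X_i)\cup\bigl(P(p)_0\times Q_0\bigr)\ \subset\ P(p)_i\times Q_i,
$$
where $\Delta$ is the diagonal. The complement of $P(p)_0\times Q_0$ is covered by the open sets $X_i\times Q_i$ and $P(p)_i\times X_i$. In each of these, $\Delta(X_i)$ is a graph and hence closed. So $W(p)_i$ is closed, and $W(p)$ is a flag of proper varieties with $W(p)_i\setminus W(p)_0=X_i$. It is functorial in $p$.

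Now put
$$
Y(p)_i=\bigl(A(p)_i\times B_i\bigr)\times_{P(p)_i\times Q_i}W(p)_i.
$$
This is a hyperenvelope of $W(p)_i$. Apply Lemma 1 to the $(I\times[n])$-diagram $Y$ to obtain $A'\to Y$. Then $D'(p)=(A'(p)\to W(p))$ defines a functor $I\to\mathcal F$. The two projections give natural transformations
$$
D\longleftarrow D'\longrightarrow\mathrm{const}_b,
$$
as required.

By simplicial approximation, every map from a sphere to $|\mathcal F|$ is homotopic to one induced by a functor on the face poset of a finite triangulation. Every such map is therefore null-homotopic, and $\mathcal F$ is contractible. ∎

### Construction of $\mu$

Disjoint union makes $\mathcal R_\bullet$ a simplicial symmetric monoidal category. The functors $\delta$ and $\rho$ carry disjoint union to disjoint union and wedge sum respectively, compatibly with reindexing. So (2) realizes to maps of $E_\infty$-spaces.

By Proposition 3, $\delta$ is a degreewise equivalence, and hence an equivalence on realizations. All three realizations are thus connected, so they are infinite loop spaces. We obtain a map of spectra
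$$
\mu=\Omega|\rho|\circ(\Omega|\delta|)^{-1}:K(\mathcal V)\longrightarrow K(s\mathbb V_*^{\rm perf}).
$$

An object of $\mathcal R_1$ gives an edge with endpoints in the contractible space $|\mathcal R_0|$, which both functors collapse to the base point. Hence
$$
\mu[P_1\setminus P_0]=[A_1/A_0].
$$
Every premotive $C(B\to A)$ is weakly equivalent to such a quotient over the same proper pair: apply Lemma 1 to the arrow $B\to A$, then use (W3) and (1). Thus $\mu[X]$ is the class of any premotive of $X$. In particular, $\mu[T]=[T_+]$ for $T\in\mathbb V$.

### Proof of Theorem B

Recall that $\mathcal C\mapsto\bigl([n]\mapsto\mathrm{Fun}([n],\mathcal C)^{\simeq}\bigr)$ embeds $\infty$-categories fully faithfully in simplicial spaces [JT].

Taking the first row $X_{01}\to\dots\to X_{0,n+1}$ identifies $S_{n+1}\mathcal V$ with $\mathrm{Fun}([n],\mathcal V^{\rm closed})^\simeq$. So (2) and Proposition 3 give maps, natural in $[n]$,
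$$
\mathrm{Fun}([n],\mathcal V^{\rm closed})^\simeq
\xleftarrow{\ \simeq\ }|\mathcal R_{n+1}|
\longrightarrow|wS_{n+1}(s\mathbb V_*^{\rm perf})|
\longrightarrow\mathrm{Fun}([n],\mathcal L)^\simeq,
$$
where the last map again takes the first row. This defines the first functor.

Taking instead the last column $X_{0,n+1}\supset\dots\supset X_{n,n+1}$ identifies $S_{n+1}\mathcal V$ with $\mathrm{Fun}([n],(\mathcal V^{\rm open})^{\rm op})^\simeq$, and gives the second functor in the same way. For $n=0$ the two constructions coincide and send a variety to its premotive. ∎

**Remark.** The category $\mathcal F$ need not be cofiltered. Take $n=1$, $P_0=\emptyset$ and $X_1=P_1=*$, and let $A_1$ be the Čech nerve of $*\sqcup *\to *$. Exchanging the two points gives an automorphism without fixed points, which no morphism of $\mathcal F$ equalizes with the identity. With a base point added, the same example applies to the category $P_X$ of [Na, §5], which is asserted there to be cofiltered. Proposition 3 avoids that assertion.

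## 4. The rest of the diagram

### 4.1. The targets

Let $\mathcal X$ be the $\infty$-category of pointed simplicial cdh sheaves on separated $k$-schemes of finite type, with local weak equivalences inverted. Write $rX$ for the sheaf associated with $X$. The four targets in Theorem A are as follows.

- The perfect sheaves are generated by the objects $rX_+$ under equivalences and two-out-of-three in cofibre sequences.
- $\mathrm{SH}^{\rm perf}(k)$ is generated in the same way by the objects $\Sigma^\infty X_+$ with $X$ smooth.
- $\mathrm C^{\rm gm}(k,R)$ models the effective geometric motives, that is, the compact objects of $\mathrm{DM}^{\rm eff}(k,R)$.
- $\mathcal M=\mathrm{Chow}^{\rm eff}(R)$ is the idempotent complete category of effective Chow motives. We use the covariant convention and write $h(T)$ for the motive of $T$. The category $\mathrm{Ch}^{\rm perf}(\mathcal M)$ consists of the complexes homotopy equivalent to bounded ones. It models the compact objects of the derived category $D(\mathrm{Mod}\,\mathcal M)$ of right $\mathcal M$-modules.

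In the first two cases, generating under finite homotopy colimits instead gives the same $K$-theory. Indeed, rotating cofibre sequences shows that every perfect object has an iterated suspension in the smaller category. The two categories thus have the same colimit along suspension, and suspension induces an equivalence on $K$-theory [Wa, Proposition 1.6.2].

For these targets, Waldhausen $K$-theory agrees with the $K$-theory of the underlying $\infty$-category [BGT, §7]. Call a functor from $s\mathbb V_*^{\rm perf}$ to such an $\infty$-category *exact* if it preserves the zero object, inverts weak equivalences, and sends pushouts along cofibrations to pushouts. Exact functors induce maps of $K$-theory spectra, and naturally equivalent functors induce homotopic maps.

### 4.2. Standard inputs

**(F1) The cdh topology** ([V3, §2], [V2, §2]). Envelopes are cdh covers. The functor $r$ preserves finite limits and finite disjoint unions, and inverts $X_{\rm red}\to X$. It sends abstract blow-up squares to pushouts along monomorphisms.

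**(F2) Restriction to smooth varieties** ([V3, §4], [V2, §3]). Under resolution of singularities, restriction identifies the homotopy theory of simplicial cdh sheaves with that of presheaves of spaces on smooth varieties satisfying two conditions. They send $\emptyset$ to a point, and they send Nisnevich squares and blow-up squares with smooth centre to homotopy pullbacks.

**(F3) Blow-ups and purity** ([MV, §3, Theorem 2.23 and Remark 2.30]). Let $F$ be either $X\mapsto\Sigma^\infty X_+\in\mathrm{SH}(k)$ or $X\mapsto M(X)\in\mathrm{DM}^{\rm eff}(k,R)$, on smooth varieties. It is symmetric monoidal, sends $\emptyset$ to $0$, and sends the squares in (F2) to pushouts. If $Z\subset X$ is smooth and closed, with trivial normal bundle of rank $c$, then
$$
\operatorname{cofib}\bigl(F(X\setminus Z)\to F(X)\bigr)\simeq F(Z)\otimes\bigl(F(\mathbb P^1)/F(*)\bigr)^{\otimes c}.
$$

**(F4) Motives** ([V1], [BV, §6.7]). The motives of smooth varieties are compact generators of $\mathrm{DM}^{\rm eff}(k,R)$. For $S,T\in\mathbb V$, the group $\mathrm{Hom}(M(S),M(T)[i])$ vanishes for $i>0$. For $i=0$ it is $\mathrm{Hom}_{\mathcal M}(h(S),h(T))$, compatibly with composition and with graphs of morphisms.

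**(F5) Duality and trace** ([Ri], [HSS, Remark 6.6], [Rö, §6]). For $T\in\mathbb V$, the spectrum $\Sigma^\infty T_+$ is dualizable. There is a map of spectra from the $K$-theory of the dualizable objects of $\mathrm{SH}(k)$ to $\mathrm{End}(1_{\mathrm{SH}(k)})$ that sends $[E]$ to $\operatorname{tr}(\mathrm{id}_E)$. By Morel's theorem [Mo], $\pi_0\mathrm{End}(1_{\mathrm{SH}(k)})=\mathrm{GW}(k)$.

### 4.3. Proof of Theorem A

**Step 1: the functor to sheaves.** Apply $r$ degreewise. By (F1), it sends cofibrations to monomorphisms and preserves pushouts along them, cylinders and cones. The maps that it sends to local weak equivalences satisfy gluing and two-out-of-three. So it suffices to check the three kinds of generating weak equivalence.

For (W1), $r$ preserves simplicial homotopies. For (W2), the relative matching maps of any hyperenvelope are envelopes. Its image under $r$ is therefore a local trivial fibration, and hence a local weak equivalence [Ja]. This also shows that, in (W3), the natural map
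$$
rC(B\to A)\longrightarrow rP/rQ
$$
is a local weak equivalence. A modification induces an isomorphism on these quotients by (F1), which settles (W3).

Thus $r$ is exact. It preserves perfect objects by their definition.

**Step 2: the functors out of sheaves.** Let $F$ be either functor in (F3), with target $\mathcal D$. Extend $F$ by colimits to presheaves on smooth varieties. By (F2) and (F3), this extension factors through cdh sheaves. Since $\mathcal D$ is pointed, we obtain a colimit-preserving functor
$$
\Phi_{\mathcal D}:\mathcal X\to\mathcal D,\qquad\Phi_{\mathcal D}(rX_+)\simeq F(X)\quad\text{naturally in smooth }X.
$$
Write $F(X)=\Phi_{\mathcal D}(rX_+)$ for singular $X$ as well.

Let $\mathcal D_0$ be the stable subcategory generated by the $F(T)$ with $T\in\mathbb V$. It is closed under tensor products. We claim that it contains every $F(X)$. This is a standard induction on $\dim X$ (cf. [Ri]).

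Suppose first that $X$ is smooth, and let $U\subset X$ be a dense open subset. As $k$ is perfect, we can pass from $X$ to $U$ by successively removing smooth closed subvarieties of smaller dimension with trivial normal bundle. By (F3) and induction, $F(X)\in\mathcal D_0$ if and only if $F(U)\in\mathcal D_0$. By (Res), $X$ shares a dense open subset with a smooth projective variety, so $F(X)\in\mathcal D_0$. For singular $X$, apply (F1) to the abstract blow-up square of a resolution. Its other three corners are a smooth variety of the same dimension and two varieties of smaller dimension. This proves the claim.

Consequently $\Phi_{\rm SH}$ and $\Phi_{\rm DM}$ send perfect sheaves to $\mathrm{SH}^{\rm perf}(k)$ and $\mathrm C^{\rm gm}(k,R)$ respectively. The claim also shows that all objects of $\mathrm{SH}^{\rm perf}(k)$ are dualizable. With (F5), this gives the top row and the upper vertical arrow.

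**Step 3: the weight complex functor.** We use the construction of Bondarko [Bo] and Beilinson–Vologodsky [BV, 6.7.4]. Let $\mathcal H$ be the full dg subcategory of $\mathrm{DM}^{\rm eff}(k,R)$ on the direct summands of the $M(T)$, $T\in\mathbb V$. These are compact generators by (F4) and Step 2. Hence $\mathrm{DM}^{\rm eff}(k,R)$ is the derived category of dg $\mathcal H$-modules [Ke].

By (F4), there are dg functors
$$
\mathcal H\xleftarrow{\ \simeq\ }\tau^{\le0}\mathcal H\longrightarrow H^0\mathcal H\simeq\mathcal M.
$$
Derived extension of scalars gives a functor
$$
t:\mathrm{DM}^{\rm eff}(k,R)\longrightarrow D(\mathrm{Mod}\,\mathcal M)
$$
that preserves colimits and compact objects. This gives the lower vertical arrow.

The functor $t$ sends $M(T)$ to the module represented by $h(T)$, placed in degree zero. This identification is coherently natural in $T$, because modules in degree zero form an ordinary category.

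**Step 4: commutativity.** For $A\in s\mathbb V_*^{\rm perf}$, let $\widetilde M(A_q)$ and $\widetilde h(A_q)$ denote the motives of $A_q$ modulo the base point. Let $M_{\rm dg}(A)$ be the total complex of $\widetilde M(A_\bullet)$, and let $N(A)$ be the alternating face complex of $\widetilde h(A_\bullet)$. These are the functors underlying the two remaining arrows.

A simplicial sheaf is naturally the homotopy colimit of its terms, and total complexes compute homotopy colimits over $\Delta^{\rm op}$. Since $\Phi_{\rm DM}$ and $t$ preserve colimits, there are natural equivalences
$$
\Phi_{\rm DM}(rA)\simeq\operatorname*{colim}_{[q]\in\Delta^{\rm op}}\widetilde M(A_q)\simeq M_{\rm dg}(A),
\qquad
tM_{\rm dg}(A)\simeq\operatorname*{colim}_{[q]\in\Delta^{\rm op}}\widetilde h(A_q)\simeq N(A).
$$
By Steps 1–3, it follows that $M_{\rm dg}$ and $N$ are exact and take compact values.

Each $N(A)$ is a bounded below chain complex of projective $\mathcal M$-modules, and quasi-isomorphisms between such complexes are chain homotopy equivalences. So $N$ takes values in $\mathrm{Ch}^{\rm perf}(\mathcal M)$ itself and sends weak equivalences to homotopy equivalences. The two displayed equivalences show that both triangles in Theorem A commute.

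**Step 5: the maps on $\pi_0$.** By §3, $\mu[X]$ is the class of any premotive $C(B\to A)$ of $X$. Its image under $N$ is homotopy equivalent to the cone of $N(B_+)\to N(A_+)$. This is the definition of the weight complex in [GS], written covariantly. So the bottom composite induces the Gillet–Soulé measure.

The top composite sends $[T]$, for $T\in\mathbb V$, to the trace of the identity of $\Sigma^\infty T_+$. This is also the value of the compactly supported $\mathbb A^1$-Euler characteristic on $T$ [ABOWZ]. By Nagata's theorem, (Res) and induction on dimension, these classes generate $K_0(\mathcal V)$. The two homomorphisms therefore agree. ∎
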